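\documentclass[reqno,centertags,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ol}{\overline}
\newcommand{\veps}{\varepsilon}
\newcommand{\dav}{d_{\mathrm{av}}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{remarks}[thm]{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title[Negative average dispersion]{On the existence of dispersion management solitons for negative average dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the dispersion management equation of Gabitov and Turitsyn has exponentially decaying solutions when the average dispersion is negative, although their frequency then lies in the continuous spectrum. Such solitons exist, at every negative average dispersion, for an $L^1$-open and dense set of symmetric dispersion profiles, and a generic symmetric profile has infinitely many. The proof starts from a profile with an exact Gaussian soliton, whose linearization is a Jacobi matrix.
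\end{abstract}

\maketitle

\section{Introduction}

\subsection{The soliton equation}\label{sec:intro1}
The subject of this paper is the non-local equation
\begin{equation}\label{eq:GT}
 \omega f=\dav f''+Q_\psi(f,f,f),\qquad f\in H^1(\R),
\end{equation}
with a \emph{negative} average dispersion $\dav$. Here $T_r=e^{ir\partial_x^2}$ and
\begin{equation}
 Q_\psi(f_1,f_2,f_3):=\int_\R T_{-r}\big[T_rf_1\,\ol{T_rf_2}\,T_rf_3\big]\,\psi(r)\,dr .
\end{equation}
We abbreviate $Q_\psi(f)=Q_\psi(f,f,f)$. The density $\psi\ge0$ encodes the dispersion profile of an optical fiber, see section \ref{sec:intro2}. The non-zero solutions of \eqref{eq:GT} are the dispersion management solitons.

For $\dav\ge0$ they are found as ground states. This was done by Zharnitsky, Grenier, Jones, and Turitsyn \cite{ZGJT} for $\dav>0$ and by Kunze \cite{Kunze} for $\dav=0$. Hundertmark and Lee \cite{HL} gave a direct proof for $\dav=0$ which covers general densities. For other non-linearities see \cite{CHL,HLRZ}, for exponential decay \cite{EHL,GH}, and for a recent account of the literature \cite{HHMV}.

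For $\dav<0$, stable looking pulses were found numerically in 1997 \cite{NDFK}. This was a surprise, since the cubic Schr\"odinger equation with constant negative dispersion has no bright solitons. To our knowledge it has remained open whether \eqref{eq:GT} has a non-zero solution with $\dav<0$, for any profile. The energy is unbounded from below at fixed mass, so there are no ground states. There is also a more serious obstacle. Testing \eqref{eq:GT} with $f$ shows $\omega>0$, and with $\kappa^2=\omega/|\dav|$ the substitution $f\to|\dav|^{1/2}f$ turns \eqref{eq:GT} into
\begin{equation}\label{eq:main}
 f''+\kappa^2f=Q_\psi(f).
\end{equation}
A localized solution must therefore satisfy the additional condition $\widehat{Q_\psi(f)}(\pm\kappa)=0$. Otherwise it would carry a plane wave as a tail. Because of this resonance, the numerical pulses are commonly regarded as quasi-solitons which slowly radiate, see \cite{Pelinovsky}. For the equation before averaging, Lushnikov \cite{Lushnikov} derived a necessary condition for existence.

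We show that true solitons exist, and that for symmetric profiles their existence is typical. Let
\[
 \calP:=\Big\{\psi\in L^1(\R):\ \psi\ge0,\ \psi\text{ even},\ \operatorname{supp}\psi\subset[-1,1],\ \int\psi=1\Big\},
\]
a complete metric space under the $L^1$ distance.

\begin{thm}[Existence, generic profiles]\label{thm:generic}
There is an open and dense set $\calO\subset\calP$ such that for every $\psi\in\calO$ and every $\dav<0$ equation \eqref{eq:GT} has, for some $\omega>0$, a real and even solution $f\ne0$. This solution is holomorphic in a strip around the real line, and for some $c>0$
\begin{equation}\label{eq:decay}
 \sup_{x\in\R}e^{c|x|}|f(x)|+\sup_{k\in\R}e^{c|k|}|\hat f(k)|<\infty .
\end{equation}
For every $\psi$ in a dense $G_\delta$ subset of $\calP$ and every $\dav<0$, there are infinitely many such solutions, with frequencies $\omega_n\to\infty$.
\end{thm}

All of these solitons descend from an explicit one. Put $\la r\ra=(1+r^2)^{1/2}$ and
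\begin{equation}\label{eq:explicit}
 g(x):=(2\pi)^{-1/4}e^{-x^2/4},\qquad
 \psi_\kappa(r):=\frac{2}{\sqrt\pi\,\la r\ra}\Big(\kappa^2+\frac74-\frac{4}{1+r^2}\Big).
\end{equation}
The function $\psi_\kappa$ is non-negative exactly when $\kappa\ge3/2$.

\begin{thm}[Existence, near a Gaussian]\label{thm:gauss}
Let $\kappa\ge3/2$. Then $g$ solves \eqref{eq:main} with $\psi=\psi_\kappa$. Moreover, given $M,\eta>0$, there is $\delta>0$ with the following property. If $\psi$ is real and even, $|\psi|\le M\la r\ra^{-1}$, and $\|\psi-\psi_\kappa\|_{L^2}\le\delta$, then $f''+\tilde\kappa^2f=Q_\psi(f)$ has a real and even solution $f\neq0$ with
\[
 \|f-g\|_{H^1}+|\tilde\kappa-\kappa|\le\eta .
\]
If $\psi$ has compact support, this solution obeys \eqref{eq:decay}. In particular, this applies to $\psi=\psi_\kappa\mathbf 1_{[-R,R]}$ for all large $R$.
\end{thm}

\begin{remarks}\label{rem:intro}
(i) The dense set we construct consists of positive step functions, so it corresponds to fibers made of finitely many pieces of constant dispersion. Any symmetric fiber of this kind acquires solitons once suitable pieces are inserted which make up an arbitrarily small fraction of its length.

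(ii) We do \emph{not} decide whether the unmodified two-step profile, $\psi=\frac12\mathbf 1_{[-1,1]}$, has solitons with $\dav<0$. The solitons we find for nearby profiles are short pulses adapted to the inserted pieces. They are not perturbations of the two-step ground state.

(iii) For large $\kappa$, that is, for small $|\dav|/\omega$, our solitons almost maximize the functional $\int\|T_rf\|_{L^4}^4\psi(r)\,dr$ studied in \cite{HL}. Indeed, the sharp Strichartz inequality in two dimensions \cite{Foschi,HZ}, applied to $f\otimes f$, shows that $g$ maximizes $\int\|T_rf\|_{L^4}^8dr$ on the unit sphere of $L^2$. Since $\|T_rg\|_{L^4}^4$ is a multiple of $\la r\ra^{-1}$, the Cauchy--Schwarz inequality shows that for $\psi_\kappa$ the Gaussian attains at least the fraction $A/\sqrt{A^2+2}$ of the supremum, where $A=\kappa^2-\frac14$.

(iv) The symmetry of $\psi$ lets us work with real even functions. The resonance condition is then one real equation, which can be met by adjusting $\kappa$. This is the usual count for embedded solitons \cite{YMK}. The difficulty is to find a zero, since the quantity that has to vanish is exponentially small for large $\kappa$.

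(v) The Gaussian soliton is spectrally stable, see Remark \ref{rem:stability}. We make no claim about the stability of the others.
\end{remarks}

The proof has three ingredients.
\begin{enumerate}
\item[1)] The linearization at $g$ is tridiagonal in the Hermite basis, which lets us prove its non-degeneracy by hand (Lemma \ref{lem:gauss}).
\item[2)] Inverting $\partial_x^2+\kappa^2$ costs one power of $x$. For densities bounded by $M\la r\ra^{-1}$ the non-linearity gains exactly one power (Lemma \ref{lem:gain}). With a sufficiently high weight the gain wins, and this gives a Fredholm theory which is uniform over such densities (Lemma \ref{lem:linear}).
\item[3)] Dilating a given soliton produces an explicit sign change of the resonance condition. Hence non-degenerate solitons persist (Proposition \ref{prop:persist}).
\end{enumerate}
Hermite expansions have long been used to approximate dispersion management solitons, see for example \cite{LK}. The density $\la r\ra^{-1}$ with $\dav=0$ gives the resonant system of the cubic Schr\"odinger equation in a harmonic trap, for which Hermite functions are known to be stationary \cite{Fennell}. The family $\psi_\kappa$ is a deformation of that case.

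Section \ref{sec:intro2} recalls where \eqref{eq:GT} comes from, and section \ref{sec:existence} contains the proofs of both theorems. Exponential decay is proved in Appendix \ref{app:decay}, the multi-linear bounds in Appendix \ref{app:multi}, and the formulas for Hermite functions and dilations in Appendix \ref{app:hermite}.

\subsection{The connection with non-linear optics}\label{sec:intro2}
A pulse in a strongly dispersion managed fiber obeys
\[
 i\partial_tu=-\big(\veps^{-1}d_0(t/\veps)+\dav\big)\partial_x^2u-|u|^2u .
\]
Here $t$ is the distance along the fiber and $d_0$ has period two and mean zero. Let $D$ be a primitive of $d_0$, and suppose the image of $\frac12dt$ on $[-1,1]$ under $D$ has density $\psi$. Writing $u=T_{D(t/\veps)}v$ and averaging over a period leads to the equation of Gabitov and Turitsyn \cite{GT},
\begin{equation}\label{eq:time}
 i\partial_tv=-\dav\partial_x^2v-Q_\psi(v),
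\end{equation}
see \cite[section 1.2]{HL}. Its standing waves $e^{i\omega t}f$ are given by \eqref{eq:GT}. All our results concern this averaged equation.

Adding a constant to $D$ shifts $\psi$ and only conjugates \eqref{eq:time} by some $T_r$. The length of the support of $\psi$ can be changed by scaling. So $\calP$ is a normalization of the densities which are symmetric about some point.

Conversely, let $\psi\in\calP$ be positive almost everywhere on $[-1,1]$, with distribution function $\Psi$. Then $D(t)=\Psi^{-1}(1-|t|)$, $|t|\le1$, produces $\psi$, and $|d_0|=1/\psi(D)$. Thus positive step functions correspond to piecewise constant $d_0$. The integral of $\psi$ over a set is the fraction of the fiber on which $D$ lies in that set.

\section{The existence proof}\label{sec:existence}
We write $\|\cdot\|$ for the norm of $L^2(\R)$. For an integer $s\ge1$ let $\Sigma^s$ be the space with norm
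\[
 \|f\|_s:=\|f\|+\|x^sf\|+\|\partial_x^sf\|,
\]
and let $\Sigma^s_e$ consist of its real and even elements. We use the standard facts that this norm controls $\|x^i\partial_x^jf\|$ for $i+j\le s$, and that it is equivalent to $(\sum_n(n+1)^s|\la e_n,f\ra|^2)^{1/2}$, where $e_n$ are the Hermite functions of Appendix \ref{app:hermite}.

In this section all densities are real and even. Since $\ol{T_rf}=T_{-r}\bar f$, the map $Q_\psi$ then preserves real even functions. Its derivative is
\[
 Q_\psi'(f)v=2Q_\psi(v,f,f)+Q_\psi(f,v,f).
\]
We call $(f,\kappa)$ a \emph{soliton for $\psi$} if $\kappa>0$ and $f\in\Sigma^3_e\setminus\{0\}$ solves \eqref{eq:main}. We call it \emph{non-degenerate} if $f$ is a Schwartz function and, for some $s_0$, the equation
\begin{equation}\label{eq:nondeg}
 v''+\kappa^2v-Q_\psi'(f)v=\theta f,\qquad (v,\theta)\in\Sigma_e^{s_0}\times\R,
\end{equation}
has only the trivial solution. Both notions are preserved by $(\psi,f)\mapsto(c\psi,c^{-1/2}f)$ for $c>0$, and by the dilations \eqref{eq:dilation}. Everything rests on the following example.

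\begin{lem}[The Gaussian soliton]\label{lem:gauss}
For every $\kappa\ge3/2$, the pair $(g,\kappa)$ is a non-degenerate soliton for $\psi_\kappa$.
\end{lem}

\begin{proof}
Recall $g=e_0$ and put $A=\kappa^2-\frac14$. With $r=\tan\vartheta$ we have
\[
 \la r\ra\psi_\kappa(r)=\tfrac2{\sqrt\pi}(A-2\cos2\vartheta).
\]
Set $c_0=A$, $c_{\pm2}=-1$, and $c_j=0$ for all other $j$. Then \eqref{eq:matrix} and \eqref{eq:J} give
\begin{equation}\label{eq:entries}
 \la e_m,Q_{\psi_\kappa}(e_n,g,g)\ra=c_{m-n}J_{mn},\qquad
 \la e_m,Q_{\psi_\kappa}(g,e_n,g)\ra=c_{m+n}J_{mn},
\end{equation}
where
\[
 J_{nn}=\lambda_n:=4^{-n}\binom{2n}{n},\qquad
 J_{n,n+2}=-\frac{\lambda_n(n+\frac12)}{\sqrt{(n+1)(n+2)}} .
\]
In particular $Q_{\psi_\kappa}(g)=Ae_0+\frac1{2\sqrt2}e_2$. By \eqref{eq:second} this equals $g''+\kappa^2g$.

By \eqref{eq:entries} and \eqref{eq:second}, the operator $L=\partial_x^2+\kappa^2-Q'_{\psi_\kappa}(g)$ on real even functions is a symmetric tridiagonal matrix in the basis $(e_{2j})_{j\ge0}$. Its entries $q_j=\la e_{2j},Le_{2j}\ra$ and $p_j=\la e_{2j},Le_{2j+2}\ra$ are $q_0=-2A$, $p_0=-1/\sqrt2$, and, for $n=2j\ge2$,
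\begin{equation}\label{eq:pq}
 q_j=A(1-2\lambda_n)-j,\qquad
 p_j=\frac{(n+1)(n+2)-8\lambda_n(n+\frac12)}{4\sqrt{(n+1)(n+2)}} .
\end{equation}
Since $\lambda_n\le\frac38$ for $n\ge2$, no $p_j$ vanishes. Since $\lambda_n=O(n^{-1/2})$, we also have
\[
 p_j=\tfrac j2+\tfrac38+O(j^{-1/2}),\qquad
 \gamma_j:=p_j+p_{j-1}+q_j=\kappa^2+O(j^{-1/2}).
\]

Let $v=\sum_jv_je_{2j}$ solve $Lv=\theta g$. Then
\begin{equation}\label{eq:recursion}
 p_jv_{j+1}+q_jv_j+p_{j-1}v_{j-1}=0\qquad\text{for all }j\ge1 .
\end{equation}
With $u_j=p_j(v_{j+1}-v_j)$ this reads $u_j-u_{j-1}=-\gamma_jv_j$. Consider
\[
 \calE_j:=\kappa^2v_jv_{j+1}+u_j^2/p_j .
\]
Because $v_{j+1}=v_j+u_j/p_j$, there is $j_0$, independent of $v$, such that $\calE_j$ is comparable to $v_j^2+u_j^2/j$ for $j\ge j_0$. Let
\[
 \Delta_j:=v_{j+1}-v_{j-1}=u_j/p_j+u_{j-1}/p_{j-1}.
\]
Multiplying $u_j-u_{j-1}=-\gamma_jv_j$ by $\Delta_j$ yields
\[
 \calE_j-\calE_{j-1}=(\kappa^2-\gamma_j)v_j\Delta_j-u_ju_{j-1}\Big(\frac1{p_{j-1}}-\frac1{p_j}\Big).
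\]
Here $|u_j|+|u_{j-1}|\lesssim(j\calE_j)^{1/2}$, $|\Delta_j|\lesssim(\calE_j/j)^{1/2}$, and $p_{j-1}^{-1}-p_j^{-1}=O(j^{-2})$. So $\calE_{j-1}\le(1+C/j)\calE_j$ for $j>j_0$, and therefore $\calE_{j_0}\lesssim j^C\calE_j$.

If $v\in\Sigma^{s_0}$, then $\calE_j=O(j^{1-s_0})$. For $s_0>C+1$ this forces $\calE_{j_0}=0$, that is, $v_{j_0}=v_{j_0+1}=0$. As no $p_j$ vanishes, \eqref{eq:recursion} gives $v=0$. Then also $\theta=0$.
\end{proof}

\begin{remark}\label{rem:stability}
Linearizing \eqref{eq:time}, with $\dav=-1$ and $\psi=\psi_\kappa$, at $e^{i\kappa^2t}g$ gives
\[
 i\partial_tv=Hv-Q_{\psi_\kappa}(g,v,g),\qquad H=\partial_x^2+\kappa^2-2Q_{\psi_\kappa}(\cdot,g,g).
\]
The operator $H$ is self-adjoint. By \eqref{eq:entries} and \eqref{eq:second}, $\la e_1,He_3\ra=0$, and the real part $a_0$ of $\la e_0,v\ra$ and the imaginary part of $\la e_1,v\ra$ are conserved. If $\Pi$ projects onto the span of the $e_n$ with $n\ge2$, then
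\[
 i\partial_t\Pi v=\Pi H\Pi v-2^{-1/2}a_0e_2 .
\]
The two remaining real coordinates are obtained from these quantities by one integration in time. Hence $\|v(t)\|$ grows at most quadratically, and there are no unstable eigenvalues.
\end{remark}

Next we set up the linear theory. Fix $\kappa>0$, write $\calD=\partial_x^2+\kappa^2$, and for $s\ge2$ let
\[
 X_s:=\{v\in\Sigma_e^s:\ \calD v\in\Sigma^{s+1}\},\qquad \|v\|_{X_s}:=\|\calD v\|_{s+1}.
\]
For $v\in X_s$ both $v$ and $v'$ vanish at infinity, so
\begin{equation}\label{eq:green}
 v(x)=\frac1\kappa\int_x^\infty\sin\big(\kappa(y-x)\big)\,\calD v(y)\,dy .
\end{equation}
We apply Hardy's inequality
\[
 \Big\|x^j\int_x^\infty|h|\Big\|_{L^2(0,\infty)}\le\frac1{j+\frac12}\,\|x^{j+1}h\|_{L^2(0,\infty)}
\]
to \eqref{eq:green} and to its derivative. By evenness,
\begin{equation}\label{eq:hardy}
 \max\big(\kappa\|x^jv\|,\ \|x^jv'\|\big)\le\frac{\|x^{j+1}\calD v\|}{j+\frac12},\qquad 0\le j\le s .
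\end{equation}
Together with $v''=\calD v-\kappa^2v$ this gives
\begin{equation}\label{eq:embedding}
 \|v\|_s+\|v'\|_s+\|v\|_{H^{s+3}}\le C_s\|v\|_{X_s}.
\end{equation}
Conversely, let $h\in\Sigma_e^{s+1}$ satisfy $\int h(x)\cos(\kappa x)\,dx=0$. With $h$ in place of $\calD v$, formula \eqref{eq:green} defines a function on $[0,\infty)$ with $v'(0)=0$. Its even extension lies in $X_s$ and solves $\calD v=h$.

So $\calD$ maps $X_s$ isometrically onto a closed subspace of codimension one in $\Sigma_e^{s+1}$. In particular, $X_s$ is a reflexive Banach space. It contains $\Sigma_e^{s+3}$, and by \eqref{eq:embedding} it embeds compactly into $\Sigma^{s-1}\cap H^{s+1}$.

\begin{lem}[Uniform invertibility]\label{lem:linear}
Let $|\psi_0|\le M\la r\ra^{-1}$ and let $(f_0,\kappa)$ be a non-degenerate soliton for $\psi_0$. For every sufficiently large $s$ there are $\delta_0>0$ and $C<\infty$ such that the following holds. If $|\psi|\le M\la r\ra^{-1}$ and $\|\psi-\psi_0\|\le\delta_0$, then
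\[
 \calL_\psi(v,\theta):=\calD v-Q'_\psi(f_0)v-\theta f_0
\]
is an isomorphism from $X_s\times\R$ onto $\Sigma_e^{s+1}$, and $\|\calL_\psi^{-1}\|\le C$.
\end{lem}

\begin{proof}
Let $|\psi|\le M\la r\ra^{-1}$. By \eqref{eq:gain-s}, the operator $\calL_\psi$ is bounded.

Write $x^{s+1}Q'_\psi(f_0)v=x\cdot x^sQ'_\psi(f_0)v$ and distribute $x^s$ by the Leibniz rule \eqref{eq:leibniz}. Then apply \eqref{eq:gain} to each term, with the extra weight on a factor coming from $f_0$. Only three terms contain $x^sv$, so
\[
 \|x^{s+1}Q_\psi'(f_0)v\|\le9M\|f_0\|_1^2\,\|x^sv\|+C_s\|v\|_{s-1}.
\]
The first constant does not depend on $s$. Take $s\ge s_0$ so large that
\[
 9M\|f_0\|_1^2\le\tfrac12\kappa\big(s+\tfrac12\big).
\]
By \eqref{eq:hardy}, the first term is then at most $\frac12\|x^{s+1}\calD v\|$. From \eqref{eq:basic} and \eqref{eq:leibniz} we also have $\|Q'_\psi(f_0)v\|_{H^{s+1}}\le C_s\|v\|_{H^{s+1}}$. Altogether,
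\begin{equation}\label{eq:apriori}
 \|v\|_{X_s}\le2\|\calL_\psi(v,\theta)\|_{s+1}+C_s\big(\|v\|_{s-1}+\|v\|_{H^{s+1}}+|\theta|\big),
\end{equation}
uniformly in $\psi$.

The last three terms in \eqref{eq:apriori} are compact. So $\calL_\psi$ has closed range and a finite dimensional kernel, and the same is true along the norm continuous path $\calL_{t\psi}$, $0\le t\le1$. The index is constant along such a path \cite[Theorem IV.5.17]{Kato}. At $t=0$ it is zero, because $\calD$ has index $-1$ and $\theta$ adds one dimension. Hence it suffices to bound $\calL_\psi$ from below, uniformly for $\psi$ near $\psi_0$.

If there is no such bound, we find $\psi_n\to\psi_0$ in $L^2$ with $|\psi_n|\le M\la r\ra^{-1}$, and $(v_n,\theta_n)$ of norm one, such that $\calL_{\psi_n}(v_n,\theta_n)\to0$. Along a subsequence, $\theta_n\to\theta$, and $v_n\to v$ weakly in $X_s$ and strongly in $\Sigma^{s-1}\cap H^{s+1}$. By \eqref{eq:basic}, the limit satisfies $\calL_{\psi_0}(v,\theta)=0$. Non-degeneracy gives $v=0$ and $\theta=0$. Now \eqref{eq:apriori} yields $\|v_n\|_{X_s}\to0$, a contradiction.
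\end{proof}

The next proposition allows two kinds of perturbations. The first may reach out to infinity, and the second may be unbounded.

\begin{prop}[Persistence]\label{prop:persist}
Let $|\psi_0|\le M\la r\ra^{-1}$, let $(f_0,\kappa)$ be a non-degenerate soliton for $\psi_0$, and let $R,\eta>0$. Then there is $\delta>0$ such that every $\psi=\psi_1+\psi_2$ with even $\psi_1,\psi_2$ and
\[
 |\psi_1|\le M\la r\ra^{-1},\quad\|\psi_1-\psi_0\|\le\delta,\qquad
 \operatorname{supp}\psi_2\subset[-R,R],\quad\|\psi_2\|_{L^1}\le\delta
\]
has a soliton $(\tilde f,\tilde\kappa)$ with $\|\tilde f-f_0\|_1+|\tilde\kappa-\kappa|\le\eta$. If $\psi$ has compact support, this soliton is non-degenerate.
\end{prop}

\begin{proof}
We keep $\kappa$ fixed and dilate the density instead. With the notation of \eqref{eq:dilation}, we study for $\lambda$ near one the equation
\begin{equation}\label{eq:modified}
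 \calF_\lambda(f,\theta):=\calD f-Q_{\psi^\lambda}(f)-\theta f_0^\lambda=0 .
\end{equation}
The parameter $\theta$ absorbs the resonance condition. Since $(f_0^\lambda,\kappa/\lambda)$ is a soliton for $\psi_0^\lambda$, we have
\begin{equation}\label{eq:theta0}
 \calD f_0^\lambda-Q_{\psi_0^\lambda}(f_0^\lambda)=\theta_0(\lambda)f_0^\lambda,\qquad
 \theta_0(\lambda):=\kappa^2(1-\lambda^{-2}).
\end{equation}
Note that $\theta_0$ changes sign at $\lambda=1$.

Fix $s\ge3$ such that Lemma \ref{lem:linear}, with $2M$ in place of $M$, holds for both $s$ and $s-1$. We will choose small numbers $\rho$, $\tau$, $\delta$ in this order, and we let $|\lambda-1|\le\tau$. The constants $C$ below do not depend on these three numbers.

For small $\tau$ and $\delta$ we have $|\psi_1^\lambda|\le2M\la r\ra^{-1}$ and
\[
 \|\psi_1^\lambda-\psi_0\|\le2\delta+\|\psi_0^\lambda-\psi_0\|\le\delta_0 .
\]
So $\calL:=\calL_{\psi_1^\lambda}$ has an inverse of norm at most $C$. Let $B$ be the closed ball of radius $\rho$ around $(f_0,0)$ in $X_s\times\R$. The bounds \eqref{eq:gain-s}, \eqref{eq:L1}, and \eqref{eq:embedding} show that $\calF_\lambda$ is a polynomial map from $X_s\times\R$ to $\Sigma_e^{s+1}$, and that on $B$
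\[
 \|d\calF_\lambda-\calL\|\le C\big(\rho+\delta+\|f_0^\lambda-f_0\|_{s+1}\big).
\]
Hence $\mathrm{id}-\calL^{-1}\calF_\lambda$ has Lipschitz constant at most $\frac12$ on $B$, if $\rho,\tau,\delta$ are small.

Having fixed $\rho$, take $\tau$ so small that $z_\lambda:=(f_0^\lambda,\theta_0(\lambda))$ is within $\rho/2$ of the center of $B$. By \eqref{eq:theta0}, \eqref{eq:basic-s}, and \eqref{eq:L1},
\[
 \|\calF_\lambda(z_\lambda)\|_{s+1}=\|Q_{\psi^\lambda-\psi_0^\lambda}(f_0^\lambda)\|_{s+1}\le C\delta .
\]
So for small $\delta$ the contraction principle gives exactly one solution $(f(\lambda),\theta(\lambda))\in B$ of \eqref{eq:modified}, and it lies within $C\delta$ of $z_\lambda$. Taking $\delta$ small compared with $\tau$, we obtain
\begin{equation}\label{eq:sign}
 \theta(1-\tau)<0<\theta(1+\tau).
\end{equation}

The function $\theta$ is continuous. To see this, let $\lambda_n\to\lambda$. Every subsequence of $(f(\lambda_n),\theta(\lambda_n))$ has a further subsequence which converges to a point of $B$, weakly in $X_s\times\R$ and strongly in $H^1\times\R$. Also $\psi_1^{\lambda_n}\to\psi_1^\lambda$ in $L^2$ and $\psi_2^{\lambda_n}\to\psi_2^\lambda$ in $L^1$. By \eqref{eq:basic} and the algebra property of $H^1$, the limit solves \eqref{eq:modified}. By uniqueness it equals $(f(\lambda),\theta(\lambda))$.

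Thus \eqref{eq:sign} yields $\lambda$ with $\theta(\lambda)=0$. For $f=f(\lambda)$, the pair $(f,\kappa)$ is a soliton for $\psi^\lambda$. So $(\tilde f,\tilde\kappa)=(f^{1/\lambda},\lambda\kappa)$ is a soliton for $\psi$. It is within $\eta$ of $(f_0,\kappa)$ if $\rho$ and $\tau$ were chosen small enough.

Finally, let $\psi$ have compact support. Then $f$ is a Schwartz function by Lemma \ref{lem:decay}. As maps from $X_{s-1}\times\R$ to $\Sigma_e^s$, the operator
\[
 (v,\theta)\mapsto\calD v-Q'_{\psi^\lambda}(f)v-\theta f
\]
and $\calL$ differ by at most $C(\rho+\delta)$ in norm. Since $\calL$ is uniformly invertible between these spaces too, the former is injective for small $\rho$ and $\delta$. As $\Sigma_e^{s+2}\subset X_{s-1}$, the soliton is non-degenerate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
Enlarge $M$, if necessary, so that $\psi_\kappa\le M\la r\ra^{-1}$. Then combine Lemma \ref{lem:gauss}, Proposition \ref{prop:persist} with $\psi_2=0$, and Lemma \ref{lem:decay}.
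\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
We apply Proposition \ref{prop:persist} three times.

\emph{A compactly supported building block.} Fix $\kappa\ge3/2$. The function $\psi_\kappa$ is an $L^2$ limit of even, compactly supported step functions lying between $0$ and $\psi_\kappa$. By Lemma \ref{lem:gauss} and Proposition \ref{prop:persist}, one of them, $\psi_*$, has a non-degenerate soliton $(f_*,\kappa_*)$. We keep it fixed from now on and put $m=\int\psi_*>0$.

\emph{Density.} Let $\psi_b\in\calP$ be a step function which is positive on $[-1,1]$. Such functions are dense in $\calP$. For $0<\veps<1$ and small $h>0$ define
\[
 \psi(r):=(1-\veps)\psi_b(r)+\frac{\veps}{mh}\,\psi_*(r/h).
\]
This is a step function in $\calP$, positive on $[-1,1]$, and $\|\psi-\psi_b\|_{L^1}\le2\veps$. On the scale of the inserted block it becomes
\[
 \frac{mh}{\veps}\,\psi(hr)=\psi_*(r)+\chi_h(r),\qquad
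 \chi_h(r):=\frac{(1-\veps)mh}{\veps}\,\psi_b(hr).
\]
The function $\chi_h$ is supported in $|r|\le1/h$ and is bounded by $Ch$, where $C$ depends on $\veps$, $m$, and $\psi_b$, but not on $h$. Hence
\[
 |\psi_*+\chi_h|\le M\la r\ra^{-1},\qquad \|\chi_h\|\le C\sqrt{2h},
\]
with $M$ independent of $h$. This $M$ is large when $\veps$ is small, which does no harm, since Proposition \ref{prop:persist} holds for every $M$.

So for all small $h$ the density $\psi_*+\chi_h$ has a non-degenerate soliton with wave number at least $\kappa_*/2$. By \eqref{eq:dilation}, $\psi$ has a non-degenerate soliton with wave number at least $\kappa_*/(2\sqrt h)$. Thus, for every $n$, the step functions in $\calP$ which have a non-degenerate soliton with $\kappa>n$ are dense in $\calP$.

\emph{Openness.} Let $\psi$ be one of these step functions. Proposition \ref{prop:persist}, with $\psi_0=\psi_1=\psi$ and $R=1$, shows that every density in an $L^1$ neighborhood of $\psi$ in $\calP$ has a soliton with $\kappa>n$. Let $\calO_n$ be the interior of the set of all densities in $\calP$ which have a soliton with $\kappa>n$. We have shown that $\calO_n$ is dense. Put $\calO=\calO_1$. By Baire's theorem, $\bigcap_n\calO_n$ is a dense $G_\delta$.

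If $(f,\kappa)$ is a soliton for $\psi$ and $\dav<0$, then $|\dav|^{1/2}f$ solves \eqref{eq:GT} with $\omega=|\dav|\kappa^2$. Analyticity and \eqref{eq:decay} follow from Lemma \ref{lem:decay}.
\end{proof}

\appendix

\section{Exponential decay}\label{app:decay}
The decay theorems of \cite{EHL,GH} concern $\dav\ge0$. For negative average dispersion we use \eqref{eq:green} instead.

\begin{lem}\label{lem:decay}
Let $\psi\in L^1(\R)$ be supported in $[-R,R]$ and let $(f,\kappa)$ be a soliton for $\psi$. Then, for some $c>0$, the function $f$ extends holomorphically to $|\operatorname{Im}z|<c$ with $|f(z)|\le Ce^{-c|\operatorname{Re}z|}$. In particular, $f$ is a Schwartz function and \eqref{eq:decay} holds.
\end{lem}

\begin{proof}
The space $H^1$ is an algebra on which $T_r$ acts isometrically. So \eqref{eq:main} shows that the numbers $U_j=\|\partial_x^jf\|_{H^1}/j!$ are finite and obey
\[
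 (j+1)(j+2)U_{j+2}\le\kappa^2U_j+C\sum_{j_1+j_2+j_3=j}U_{j_1}U_{j_2}U_{j_3}.
\]
The series $\sum U_jz^j$ is thus majorized by a local analytic solution of $U''=\kappa^2U+CU^3$. Hence the functions $u_r=T_rf$ extend holomorphically to a common strip, with uniform $H^1$ bounds on horizontal lines. Let
\[
 m(x):=\sup\{|u_r(x')|:\ |r|\le R,\ |x'-x|\le1\}.
\]
The $u_r$ with $|r|\le R$ are bounded in $\Sigma^3$, so $m\le C\la x\ra^{-2}$. By the two constants theorem there is $y>0$ such that
\begin{equation}\label{eq:two}
 |u_r(x+iy')|\le Cm(x)^{2/3}\qquad\text{for }|y'|\le y,\ |r|\le R .
\end{equation}

Put $n_r(z)=u_r(z)^2\,\ol{u_r(\bar z)}$ and $\tilde n_r(x)=\frac12\big(n_r(x+iy)+n_r(x-iy)\big)$. Then $|\tilde n_r|\le Cm^2$, and $T_tn_r=K_t*\tilde n_r$ with
\[
 K_t(x)=\frac1{2\pi}\int_\R\frac{e^{ikx-itk^2}}{\cosh(yk)}\,dk .
\]
Choose $a>0$ with $4Ra<y$ and $ay<\pi/2$. Moving the contour to $\operatorname{Im}k=\pm a$ gives $|K_t(x)|\le Ce^{-a|x|}$ for $|t|\le2R$. We now apply \eqref{eq:green} to
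\[
 \calD u_t=\int T_{t-r}n_r\,\psi(r)\,dr,\qquad|t|\le R,
\]
and obtain
\[
 m(x)\le C\int_\R\min\big(1,e^{-a(x-x')}\big)\,m(x')^2\,dx' .
\]

The weight $W_N(x)=e^{a\min(x,N)}$ satisfies $W_N(x)\min(1,e^{-a(x-x')})\le W_N(x')$. Therefore, for any $x_0$,
\[
 \sup(W_Nm)\le C\int_{-\infty}^{x_0}e^{ax}m(x)^2\,dx+C\sup(W_Nm)\int_{x_0}^\infty m(x)\,dx .
\]
For large $x_0$ the last term can be absorbed on the left. Letting $N\to\infty$ gives $m(x)\le Ce^{-ax}$. Since $f$ is even, \eqref{eq:two} yields the bound in the strip. The remaining claims follow from Cauchy's formula and a shift of contour in the Fourier integral.
\end{proof}

\section{Multi-linear estimates}\label{app:multi}
Our starting point is the following consequence of the Strichartz inequality \cite[Lemma B.1]{HL}: for $\psi\in L^2$,
\begin{equation}\label{eq:basic}
 \|Q_\psi(f_1,f_2,f_3)\|\le\|\psi\|\,\|f_1\|\,\|f_2\|\,\|f_3\| .
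\end{equation}
We have $T_rx=\Gamma_rT_r$ with $\Gamma_r=x+2ir\partial_x$, and
\[
 \Gamma_r(u_1\bar u_2u_3)=(\Gamma_ru_1)\bar u_2u_3-u_1\ol{\Gamma_ru_2}\,u_3+u_1\bar u_2\,\Gamma_ru_3 .
\]
So for $Z=x$, with the lower sign, and for $Z=\partial_x$, with the upper sign,
\begin{equation}\label{eq:leibniz}
 ZQ_\psi(f_1,f_2,f_3)=Q_\psi(Zf_1,f_2,f_3)\pm Q_\psi(f_1,Zf_2,f_3)+Q_\psi(f_1,f_2,Zf_3).
\end{equation}
In particular,
\begin{equation}\label{eq:basic-s}
 \|Q_\psi(f_1,f_2,f_3)\|_s\le C_s\|\psi\|\prod_{j=1}^3\|f_j\|_s .
\end{equation}
It suffices to prove the bounds below for Schwartz functions.

\begin{lem}[Gain of one weight]\label{lem:gain}
Let $|\psi|\le M\la r\ra^{-1}$. Then, for $Z=x$ and for $Z=\partial_x$,
\begin{equation}\label{eq:gain}
 \|ZQ_\psi(f_1,f_2,f_3)\|\le3M\|f_1\|\,\|f_2\|\,\|f_3\|_1 ,
\end{equation}
and for every integer $s\ge1$
\begin{equation}\label{eq:gain-s}
 \|Q_\psi(f_1,f_2,f_3)\|_{s+1}\le C_sM\prod_{j=1}^3\|f_j\|_s .
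\end{equation}
\end{lem}

\begin{proof}
We use the identity of Ozawa and Tsutsumi \cite{OT},
\begin{equation}\label{eq:OT}
 \big\||\partial_x|^{1/2}(T_rf\,\ol{T_rh})\big\|_{L^2(\R^2,\,dr\,dx)}^2=\tfrac12\|f\|^2\|h\|^2 .
\end{equation}
It follows from Plancherel's theorem, first in $x$ and then in $r$.

Let $u_j=T_rf_j$ and $w=T_rh$, for a test function $h$. Since
\[
 \ol{\Gamma_rw}\,u_3=\bar w\,\Gamma_ru_3-2ir\,\partial_x(\bar wu_3),
\]
we have
\[
 \la h,xQ_\psi(f_1,f_2,f_3)\ra=\la h,Q_\psi(f_1,f_2,xf_3)\ra
 -2i\iint\partial_x(\bar wu_3)\,u_1\bar u_2\,dx\;r\psi(r)\,dr .
\]
In the last integral we move half a derivative onto $u_1\bar u_2$. By \eqref{eq:OT}, that term is at most $M\|h\|\prod_j\|f_j\|$ in modulus. The first term is bounded by \eqref{eq:basic} and $\|\psi\|\le\sqrt\pi M$. This proves \eqref{eq:gain} for $Z=x$. For $Z=\partial_x$ argue in the same way, using $-\ol{w'}u_3=\bar wu_3'-\partial_x(\bar wu_3)$.

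By \eqref{eq:leibniz}, $Z^{s+1}Q_\psi(f_1,f_2,f_3)$ is a linear combination of terms
\[
 ZQ_\psi(Z^{s_1}f_1,Z^{s_2}f_2,Z^{s_3}f_3),\qquad s_1+s_2+s_3=s .
\]
Since $Q_\psi$ is symmetric in its first and third argument, we may assume $s_3\le s_1$. Then $s_3\le s-1$, and \eqref{eq:gain} gives \eqref{eq:gain-s}.
\end{proof}

\begin{lem}[Integrable densities]
Let $\psi\in L^1$ be supported in $[-R,R]$ and let $s\ge2$. Then
\begin{equation}\label{eq:L1}
 \|Q_\psi(f_1,f_2,f_3)\|_{s+1}\le C_{s,R}\|\psi\|_{L^1}\prod_{j=1}^3\big(\|f_j\|_s+\|f_j'\|_s\big).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:leibniz} it is enough to bound
\[
 \big\|\,|T_rZ^{s_1}f_1|\,|T_rZ^{s_2}f_2|\,|T_rZ^{s_3}f_3|\,\big\|
\]
for $|r|\le R$ and $s_1+s_2+s_3\le s+1$. If every $s_j\le s$, all three factors are controlled in $H^1$, and we are done.

Otherwise, say, $s_1=s+1$ and $s_2=s_3=0$. For $Z=\partial_x$ the first factor is controlled in $L^2$ and the others in $L^\infty$. For $Z=x$ write
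\[
 T_rx^{s+1}f_1=(x+2ir\partial_x)T_rx^sf_1 .
\]
Here $x^sf_1$ is controlled in $H^1$, and the extra factor $x$ is absorbed by $\|xT_rf_2\|_{L^\infty}\le C_R\|f_2\|_2$, where $\|f_2\|_2$ is the norm of $\Sigma^2$.
\end{proof}

\section{Hermite functions and dilations}\label{app:hermite}
Let $e_n=(n!)^{-1/2}(\frac x2-\partial_x)^ng$. These real functions form an orthonormal basis of $L^2(\R)$. They satisfy
\begin{equation}\label{eq:second}
 4e_n''=\sqrt{(n+1)(n+2)}\,e_{n+2}-(2n+1)e_n+\sqrt{n(n-1)}\,e_{n-2}
\end{equation}
and $\sum_n(n!)^{-1/2}z^ne_n=e^{zx-z^2/2}g$. With $r=\tan\vartheta$, their free evolution is
\[
 T_re_n(x)=\la r\ra^{-1/2}\,e^{irx^2/(4\la r\ra^2)}\,e^{-i(n+1/2)\vartheta}\,e_n(x/\la r\ra).
\]
Since $dr=\la r\ra^2d\vartheta$, it follows that
\begin{equation}\label{eq:matrix}
 \la e_m,Q_\psi(e_j,e_k,e_l)\ra=\int_{-\pi/2}^{\pi/2}\la r\ra\psi(r)\,e^{i(m-j+k-l)\vartheta}\,d\vartheta\int_\R e_me_je_ke_l\,dx .
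\end{equation}
Define $J_{mn}:=2\sqrt\pi\int g^2e_me_n\,dx$. The generating function and a Gaussian integral give
\[
 \sum_{m,n}\frac{z^m\zeta^n}{\sqrt{m!\,n!}}\,J_{mn}=e^{-(z-\zeta)^2/4}.
\]
So $J_{mn}=0$ if $m+n$ is odd, and
\begin{equation}\label{eq:J}
 J_{mn}=\frac{(-1)^{j+n}(2j)!}{4^j\,j!\,\sqrt{m!\,n!}}\qquad\text{if }m+n=2j .
\end{equation}

Finally, for $\lambda>0$ we dilate functions and densities according to
\[
 f^\lambda(x):=f(x/\lambda),\qquad\psi^\lambda(r):=\lambda^{-4}\psi(r/\lambda^2).
\]
From $T_rf^\lambda=(T_{r/\lambda^2}f)^\lambda$ we get $Q_{\psi^\lambda}(f_1^\lambda,f_2^\lambda,f_3^\lambda)=\lambda^{-2}Q_\psi(f_1,f_2,f_3)^\lambda$. Consequently,
\begin{equation}\label{eq:dilation}
 (f,\kappa)\text{ is a soliton for }\psi\iff(f^\lambda,\kappa/\lambda)\text{ is a soliton for }\psi^\lambda,
\end{equation}
and equation \eqref{eq:nondeg} transforms in the same way.

\begin{thebibliography}{99}
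\small

\bibitem{CHL} M.-R.~Choi, D.~Hundertmark, and Y.-R.~Lee, \textit{Thresholds for existence of dispersion management solitons for general nonlinearities.} SIAM J.\ Math.\ Anal.\ \textbf{49} (2017), 1519--1569.

\bibitem{EHL} M.~B.~Erdo\u{g}an, D.~Hundertmark, and Y.-R.~Lee, \textit{Exponential decay of dispersion managed solitons for vanishing average dispersion.} Math.\ Res.\ Lett.\ \textbf{18} (2011), 11--24.

\bibitem{Fennell} J.~Fennell, \textit{Resonant Hamiltonian systems associated to the one-dimensional nonlinear Schr\"odinger equation with harmonic trapping.} Comm.\ Partial Differential Equations \textbf{44} (2019), 1299--1344.

\bibitem{Foschi} D.~Foschi, \textit{Maximizers for the Strichartz inequality.} J.\ Eur.\ Math.\ Soc.\ \textbf{9} (2007), 739--774.

\bibitem{GT} I.~Gabitov and S.~K.~Turitsyn, \textit{Averaged pulse dynamics in a cascaded transmission system with passive dispersion compensation.} Opt.\ Lett.\ \textbf{21} (1996), 327--329.

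\bibitem{GH} W.~R.~Green and D.~Hundertmark, \textit{Exponential decay for dispersion managed solitons for general dispersion profiles.} arXiv:1212.4004.

\bibitem{HHMV} S.~Herr, D.~Hundertmark, J.~L.~Marzuola, and T.~Van Hoose, \textit{On analyticity of solitons for the periodic dispersion-managed nonlinear Schr\"odinger equation.} arXiv:2609.07535.

\bibitem{HL} D.~Hundertmark and Y.-R.~Lee, \textit{On non-local variational problems with lack of compactness related to non-linear optics.} J.\ Nonlinear Sci.\ \textbf{22} (2012), 1--38. Numbering refers to the arXiv version.

\bibitem{HLRZ} D.~Hundertmark, Y.-R.~Lee, T.~Ried, and V.~Zharnitsky, \textit{Solitary waves in nonlocal NLS with dispersion averaged saturated nonlinearities.} arXiv:1707.06944.

\bibitem{HZ} D.~Hundertmark and V.~Zharnitsky, \textit{On sharp Strichartz inequalities in low dimensions.} Int.\ Math.\ Res.\ Not.\ (2006), Article ID 34080.

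\bibitem{Kato} T.~Kato, \textit{Perturbation theory for linear operators.} Second edition. Springer, Berlin, 1976.

\bibitem{Kunze} M.~Kunze, \textit{On a variational problem with lack of compactness related to the Strichartz inequality.} Calc.\ Var.\ Partial Differential Equations \textbf{19} (2004), 307--336.

\bibitem{LK} T.~Lakoba and D.~J.~Kaup, \textit{Shape of the stationary pulse in the strong dispersion management regime.} Electron.\ Lett.\ \textbf{34} (1998), 1124--1125.

\bibitem{Lushnikov} P.~M.~Lushnikov, \textit{On the boundary of the dispersion-managed soliton existence.} arXiv:nlin/0008010.

\bibitem{NDFK} J.~H.~B.~Nijhof, N.~J.~Doran, W.~Forysiak, and F.~M.~Knox, \textit{Stable soliton-like propagation in dispersion managed systems with net anomalous, zero and normal dispersion.} Electron.\ Lett.\ \textbf{33} (1997), 1726--1727.

\bibitem{OT} T.~Ozawa and Y.~Tsutsumi, \textit{Space-time estimates for null gauge forms and nonlinear Schr\"odinger equations.} Differential Integral Equations \textbf{11} (1998), 201--222.

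\bibitem{Pelinovsky} D.~E.~Pelinovsky, \textit{Instabilities of dispersion-managed solitons in the normal dispersion regime.} Phys.\ Rev.\ E \textbf{62} (2000), 4283--4293.

\bibitem{YMK} J.~Yang, B.~A.~Malomed, and D.~J.~Kaup, \textit{Embedded solitons in second-harmonic-generating systems.} Phys.\ Rev.\ Lett.\ \textbf{83} (1999), 1958--1961.

\bibitem{ZGJT} V.~Zharnitsky, E.~Grenier, C.~K.~R.~T.~Jones, and S.~K.~Turitsyn, \textit{Stabilizing effects of dispersion management.} Physica D \textbf{152--153} (2001), 794--817.

\end{thebibliography}
\end{document}
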